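\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ka}{\varkappa}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}

\begin{document}

\title{On absolute continuity of the spectrum of a periodic magnetic Dirac operator with critical electric and mass potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $d=3$ and $d=4$, the spectrum of a periodic Dirac operator is shown to be absolutely continuous whenever the electric and mass potentials belong to $L^d_{\rm loc}$ and the magnetic potential belongs to $H^q_{\rm loc}$, $2q>d-2$. No smallness or continuity is required. The imaginary part of the quasimomentum is taken in a random direction instead of a lattice direction. For all $d\geqslant 3$, we also admit electric and mass potentials from $W^{(d-2)/(2p),\,p}_{\rm loc}$, $p>(d+2)/2$.
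\end{abstract}

\section*{Introduction and main results}

Let $d\geqslant3$, and let $\alpha_1,\dots,\alpha_d$ be Hermitian elements of the space $\mathcal M_M$ of complex $(M\times M)$-matrices with $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}I$. We write $\mathcal S^{(0)}$ for the Hermitian matrices commuting with every $\alpha_j$, and $\mathcal S^{(1)}$ for those anticommuting with every $\alpha_j$. Put $D=-i\nabla$. This paper concerns the operator
\begin{equation}\label{0.1}
\alpha\cdot D+W
\end{equation}
in $L^2(\R^d;\C^M)$, where the Hermitian matrix function $W$ is periodic with respect to a lattice $\Lambda$ and has the form
\begin{equation}\label{0.2}
W=-\alpha\cdot A+V,\qquad V=V^{(0)}+V^{(1)} .
\end{equation}
Here $A$ is a real vector field, and $V^{(0)}$, $V^{(1)}$ take values in $\mathcal S^{(0)}$, $\mathcal S^{(1)}$. Scalar electric potentials and variable masses are included. The dot product is bilinear, also on $\C^d$.

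Periodic functions are regarded as functions on the torus $K=\R^d/\Lambda$ with normalized measure. We write $f=\sum_{n\in\Gamma}f_ne^{in\cdot x}$, where $\Gamma=2\pi\Lambda^*$. By $f=\sum_L\Delta_Lf$, $L=1,2,4,\dots$, we denote a Littlewood--Paley decomposition with smooth radial multipliers. For $L>1$ the spectrum of $\Delta_Lf$ lies in $L/2\leqslant|n|\leqslant2L$.

The largest Lebesgue space whose elements multiply $H^1$ into $L^2$ is $L^d$. For $W\in L^d(K)$ the operator \eqref{0.1} is self-adjoint on $H^1$, and it is natural to ask whether its spectrum is absolutely continuous for all $A,V\in L^d(K)$.

Birman and Suslina \cite{BS} proved absolute continuity for smooth $A$ and continuous electric and mass potentials, using Sobolev's estimates \cite{So}. Danilov \cite{D00} allowed continuous $A\in H^q(K)$, $2q>d-2$. In \cite{D08} he weakened the continuity assumptions as follows. For $\gamma\in\Lambda\setminus\{0\}$, call $f$ \emph{$\gamma$-continuous} if the map $x\mapsto\{t\mapsto f(x-t\gamma)\}\in L^2([0,1])$ is continuous on $\R^d$. The hypothesis of \cite{D08} on the magnetic potential is
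\medskip

\noindent$\bf(A_\gamma)$: {\it $A$ is $\gamma$-continuous, and there is a finite even signed measure $\mu$ on $\R$, with Fourier transform equal to $1$ near the origin, such that
$$
\Bigl|A_0-\int_\R d\mu(y)\int_0^1A(x-t\gamma-y\omega)\,dt\Bigr|<\frac\pi{|\gamma|}
$$
for all $x\in\R^d$ and all unit vectors $\omega\perp\gamma$.}
\medskip

Under this hypothesis, Theorem 0.1 of \cite{D08} covers $\gamma$-continuous $V$ for all $d\geqslant3$. Theorem 0.2 there covers $V\in L^3\ln^{1+\delta}L$ and small Coulomb singularities for $d=3$. Still for $d=3$, Danilov later reached $V\in L^3$, and small singularities of weak $L^3$ type, for instance when $A\in H^q(K)$, $q>1$ \cite{D11,D16}. Shen and Zhao \cite{SZ} treated $A=0$ and $V$ having more than $(d-1)/(2p)$ derivatives in $L^p$, $p\geqslant d$. To our knowledge, for $d\geqslant4$ even the case $A=0$, $V\in L^\infty$ has remained open.

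We prove two theorems.

\begin{theorem}\label{t0.1}
Let $d\in\{3,4\}$. Suppose that $A\in H^q(K;\R^d)$ for some $q>(d-2)/2$, and that $V^{(0)},V^{(1)}\in L^d(K)$. Then the spectrum of the operator \eqref{0.1}, \eqref{0.2} is absolutely continuous.
\end{theorem}

For $d=4$ this gives the optimal Lebesgue class for $V$, which is new already for $A=0$. For $d=3$ the novelty is in the magnetic potential. In both dimensions $A$ may have singularities $|x-x_0|^{-a}$ with any $a<1$, whereas for $a\geqslant1/2$ such a function is not $\gamma$-continuous for any $\gamma$.

\begin{theorem}\label{t0.2}
Let $d\geqslant3$, $(d+2)/2<p<\infty$, and let $A$ satisfy $\bf(A_\gamma)$. Suppose that $V=V_1+V_2$, where both summands have the structure of $V$ in \eqref{0.2}, $V_1$ is $\gamma$-continuous, and
$$
L^{(d-2)/(2p)}\,\|\Delta_LV_2\|_{L^p}\to0\quad\text{as }L\to\infty
$$
(for example, $V_2\in W^{(d-2)/(2p),\,p}(K)$). Then the spectrum of the operator \eqref{0.1}, \eqref{0.2} is absolutely continuous.
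\end{theorem}

Theorem \ref{t0.2} contains Theorem 0.1 of \cite{D08}, on whose estimates it rests, and the result of \cite{SZ} quoted above. Its interest is for $d\geqslant4$.

\medskip
{\bf Remark 1.} The question posed above is not settled in full. We do not obtain $V\in L^d$ for $d\geqslant5$, nor $A\in L^d$ in any dimension $d\geqslant 3$. The restriction $d\leqslant4$ enters through the volume bound \eqref{count}.

\medskip
{\bf Remark 2.} For $d=4$ the structure \eqref{0.2} cannot be dropped, even for smooth $W$. The chiral model of twisted bilayer graphene is an operator $H_1$ of the form \eqref{0.1} in two variables that anticommutes with a constant Hermitian involution $J$. At a magic angle it has the eigenvalue $0$ \cite{TKV,WL}. Then $H_1\otimes I+J\otimes H_1$ has the form \eqref{0.1} with $d=4$, and it also has the eigenvalue $0$.

\medskip
As in the papers cited above, we use Thomas's complex quasimomentum $k+i\ka e$ \cite{Th}. There $e$ is parallel to a period, which keeps the free symbol away from zero. In the proof of Theorem \ref{t0.1} we give up this gap and choose both $e$ and $k$ at random.

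Several ingredients are borrowed. Removal of $A$ by a pseudodifferential gauge transformation goes back to \cite{So}. Averaging over directions in spaces weighted by the symbol was introduced for Calder\'on's problem by Haberman and Tataru \cite{HT,H}. Averaged trace-ideal estimates were recently used for that problem by Chen, Jiang, Liu and Tao \cite{CJLT}. The splitting of a potential into a part of small norm and a Hilbert--Schmidt part is Cwikel's \cite{Cw}.

\section{Proof of Theorems \ref{t0.1} and \ref{t0.2}}

In both theorems $W$ has relative bound zero with respect to $\alpha\cdot D$. We use Thomas's criterion in the following form (see \cite[Section 1]{D08}, \cite{Ku}): the spectrum is absolutely continuous if for each $\lambda\in\R$ there is $k\in\C^d$ such that $\alpha\cdot(D+k)+W-\lambda$ is injective on $H^1(K;\C^M)$. Since $\lambda$ may be absorbed in $V^{(0)}$, and $A_0$ in $k$, we take $\lambda=0$ and $A_0=0$.

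Let $W^{-1,d}(K)$ be the space of distributions $Q=Q_0+D\cdot F$ with $Q_0$ constant and $F_1,\dots,F_d\in L^d(K)$. By the Sobolev embedding, this space contains $L^{d/2}(K)$, and its elements multiply $H^1$ into $H^{-1}$.

\begin{theorem}\label{t1.1}
Let $d\in\{3,4\}$, $A\in H^q(K;\R^d)$, $q>(d-2)/2$, and $Q\in W^{-1,d}(K;\mathcal M_M)$. Then for some $k\in\C^d$ the operator $(D+k-A)^2+Q:H^1(K;\C^M)\to H^{-1}(K;\C^M)$ is injective.
\end{theorem}

Theorem \ref{t1.1} is proved in Sections 2--4.

\begin{proof}[Proof of Theorem \ref{t0.1}]
Put $V'=V^{(0)}-V^{(1)}$ and $\mathcal D=\alpha\cdot(D+k-A)$. Since $\alpha_jV=V'\alpha_j$,
\begin{gather*}
(\mathcal D-V')(\mathcal D+V)=(D+k-A)^2+Q,\\
Q=\sum_j\alpha_j(D_jV)-V'V+\sum_{j<l}\alpha_j\alpha_l(D_lA_j-D_jA_l).
\end{gather*}
For smooth coefficients this is a direct computation. As an identity between operators $H^1\to H^{-1}$, it extends by continuity to $A,V\in L^d$. We have $H^q\subset L^d$, so $Q\in W^{-1,d}$, and $Q$ does not depend on $k$. By Theorem \ref{t1.1}, $\mathcal D+V$ is injective for some $k$.
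\end{proof}

The following notation is used throughout. Given $k\in\R^d$, we multiply periodic functions by $e^{ik\cdot x}$. Then $D+k$ becomes $D$, and the Fourier basis becomes $\psi_\xi=e^{i\xi\cdot x}$, $\xi\in k+\Gamma$. A function of $\xi$ is identified with the corresponding Fourier multiplier. Given a unit vector $e$ and $\ka>0$, write
\begin{gather*}
\xi=r\omega+\tau e,\qquad r\geqslant0,\quad\omega\in S_e=S^{d-1}\cap e^\perp,\\
\zeta=\xi+i\ka e,\qquad G_\pm=\bigl((r\pm\ka)^2+\tau^2\bigr)^{1/2},\qquad G=G_-=|\xi-\ka\omega| .
\end{gather*}
Note that $\max(\ka,|\xi|)\leqslant G_+\leqslant G+2\ka$. We only use those $k$ for which $r\ne0$ on $k+\Gamma$.

For Theorem \ref{t0.2} we take $e=\gamma/|\gamma|$ and $k\cdot\gamma=\pi$, so that $G\geqslant\pi/|\gamma|$. Let $\Pi^\pm$ be the multipliers whose symbols are the orthogonal projections $\Pi^\pm_\omega=\frac12(I\mp i(\alpha\cdot e)(\alpha\cdot\omega))$, and put
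$$
X=G_-^{1/2}\Pi^-+G_+^{1/2}\Pi^+,\qquad X'=G_-^{-1/2}\Pi^++G_+^{-1/2}\Pi^- .
$$
Theorem 1.4 of \cite{D08}, with formula (1.10) there, gives the following. Under $\bf(A_\gamma)$ there is $c_A>0$, depending only on $A,\gamma,\mu$, such that for every $\gamma$-continuous $V_1$ with the structure \eqref{0.2} and all sufficiently large $\ka$,
\begin{equation}\label{dan}
\|X'(\alpha\cdot(\zeta-A)+V_1)f\|\geqslant c_A\|Xf\|,\qquad f\in H^1 .
\end{equation}
Set $\|V\|_{(p)}=\sup_LL^{(d-2)/(2p)}\|\Delta_LV\|_{L^p}$. For $p>(d+2)/2$, Bernstein's inequality gives $\|V\|_{L^d}\leqslant C\|V\|_{(p)}$.

\begin{theorem}\label{t1.2}
Let $d\geqslant3$, $(d+2)/2<p<\infty$, and let $V$ have the structure \eqref{0.2}. For $e$ and $k$ as above and all $\ka\geqslant1$, we have $\|X'VX^{-1}\|\leqslant C\|V\|_{(p)}$, where $C$ does not depend on $\ka$ or $V$.
\end{theorem}

Theorem \ref{t1.2} is proved in Section 5.

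\begin{proof}[Proof of Theorem \ref{t0.2}]
Move the trigonometric polynomial $\sum_{L\leqslant R}\Delta_LV_2$ into $V_1$. This does not change $c_A$, and for large $R$ the remainder satisfies $C\|V_2\|_{(p)}<c_A$. By \eqref{dan} and Theorem \ref{t1.2}, the operator $\alpha\cdot(\zeta-A)+V$ is injective for large $\ka$.
\end{proof}

\section{Proof of Theorem \ref{t1.1}}

Multiplication by $e^{iu}$, with $u$ real and $\nabla u\in L^d(K)$, is an automorphism of $H^1$ and of $H^{-1}$. We may therefore assume that $\operatorname{div}A=0$ and $A_0=0$. After absorbing $A^2\in L^{d/2}$ in $Q$, we have to study
$$
H=P-2A\cdot\zeta+Q,\qquad P(\xi)=\zeta\cdot\zeta=|\xi|^2-\ka^2+2i\ka\tau,\qquad Q=Q_0+D\cdot F .
$$
Fix $\sigma$ with $0<\sigma<\min(1,q-(d-2)/2)$. The parameter $\ka$ is a large power of $2$, and
$$
\ell=\ka^{\sigma/100},\qquad\nu=\ka^{(4-d)/2},\qquad\rho=|P|=G_-G_+\geqslant\ka G .
$$
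The vector $e$ is uniformly distributed on $S^{d-1}$, and $k$ is independent of $e$ and uniformly distributed on $\R^d/\Gamma$. Constants in $\lesssim$ may depend on $M,\Lambda,A,Q,\sigma$, but not on $\ka,e,k$ or on the parameter $\theta$ introduced below. We write $\langle n\rangle=1+|n|$.

For $s\in2^{\mathbb Z}$ let $S_s=\{\xi\in k+\Gamma:s\leqslant\rho<2s\}$, and let $E_s$ be the corresponding projection. Call $\xi$ \emph{near} if $\rho<4\ka^2$, and \emph{far} otherwise. Near points satisfy $|\xi|<3\ka$. For far points, $\rho$ is comparable to $|\xi|^2+\ka^2$.

In the coordinates $(P,\omega)\in\C\times S_e$ we have $d\xi=(4\ka)^{-1}r^{d-3}\,d^2P\,d\omega$. Hence, for $g\geqslant0$ supported in the near region,
\begin{equation}\label{count}
\E_k\sum_{\xi\in k+\Gamma}g(\xi)=C\int g\,d\xi\lesssim\nu^{-2}\iint g\,d^2P\,d\omega .
\end{equation}
In particular, $\E_k\#S_s\lesssim s^{d/2}$ for all $s$, near or far.

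For $\omega\in S_e$ put $z=\omega+ie$. Thus $|n\cdot e|\leqslant|z\cdot n|\leqslant|n|$. Define
$$
\varphi_n=\frac{|A_n|}{|n\cdot e|}\quad(\varphi_0=0),\qquad
h(\omega)^2=1+\sum_{n\ne0}\frac{|n|^{d+2\sigma}|A_n|^2}{|z\cdot n|^2},\qquad
m=\sum_{j\geqslant0}\frac{(4\varphi)^{*j}}{j!},
$$
where $*$ is convolution on $\Gamma$. For a nonnegative sequence $a$ let
$$
\|a\|_*=\sum_n\langle n\rangle^\sigma a_n+\sup_{y\in\R}\,\langle y\rangle^{1+\sigma}\sum_{|n\cdot e-y|\leqslant1}a_n .
$$

\begin{lemma}\label{l2.1}
There is a set $\mathcal E\subset S^{d-1}$ of probability at least $1/2$ on which
\begin{equation}\label{dir}
|n\cdot e|\gtrsim|n|^{-4}\quad(n\in\Gamma\setminus\{0\}),\qquad\int_{S_e}h^2\,d\omega\lesssim1,\qquad\|\varphi\|_*+\|m\|_*\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
The random variable $n\cdot e$ has density $\lesssim|n|^{-1}$, and $\sum_{n\neq0}|n|^{-5}<\infty$. So the first bound, with a small constant, holds on a set $\mathcal E_0$ of probability at least $9/10$. Moreover,
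$$
\E\,\frac{1_{\mathcal E_0}}{|n\cdot e|}\lesssim\frac{\ln(2+|n|)}{|n|},\qquad\int_{S_e}\frac{d\omega}{|z\cdot n|^2}\lesssim\frac1{|n|\,|n\cdot e|}.
$$
The second inequality is obvious if $|n\cdot e|\geqslant|n|/2$. Otherwise it follows from the fact that $\{\omega:|\omega\cdot n|\leqslant y\}$ has measure $\lesssim y/|n|$. Since $2q>d-2+2\sigma$, both $\int h^2d\omega$ and, by the Cauchy--Schwarz inequality, $\sum\langle n\rangle^\sigma\varphi_n$ are integrable over $\mathcal E_0$.

Next we use a Radon transform estimate in the spirit of \cite{OS}. Let $g_R=\sum_{|n|\leqslant R}|n|^\sigma|A_n|e^{in\cdot x}$. Majorizing $1_{[-1,1]}$ by a multiple of the Fej\'er kernel, we get
$$
\E\,\sup_y\sum_{|n|\leqslant R,\ |n\cdot e-y|\leqslant1}|n|^\sigma|A_n|
\lesssim\E\int_{-1}^1|g_R(te)|\,dt\lesssim\int_{|x|\leqslant1}\frac{|g_R(x)|}{|x|^{d-1}}\,dx\lesssim\|A\|_{H^q},
$$
because $H^{q-\sigma}\subset L^p$ for some $p>d$. Let $R\to\infty$. If $|y|\geqslant2$ and $|n\cdot e-y|\leqslant1$, then $\varphi_n\lesssim|y|^{-1-\sigma}|n|^\sigma|A_n|$. Thus $\|\varphi\|_*$ is integrable over $\mathcal E_0$, and Markov's inequality yields $\mathcal E$.

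Finally, $|(n+n')\cdot e-y|\leqslant1$ implies $|y-n\cdot e|+|y-n'\cdot e|\geqslant|y|-1$. It follows that $\|a*a'\|_*\lesssim\|a\|_*\|a'\|_*$, which gives the bound for $m$.
\end{proof}

From now on $e\in\mathcal E$. Let $f^{\leqslant R}$ and $f^{>R}$ denote the parts of the Fourier series of $f$ with $|n|\leqslant R$ and $|n|>R$. Let $\chi(\xi)\in[0,1]$ be a fixed Lipschitz function of $G/\ka$, equal to $1$ for $G\leqslant\ka/4$ and to $0$ for $G\geqslant\ka/2$. Its support consists of near points. With $z=\omega(\xi)+ie$, define
\begin{equation}\label{phi}
\Phi_\xi(x)=\chi(\xi)\sum_{0<|n|\leqslant\ka}\frac{z\cdot A_n}{z\cdot n}\,e^{in\cdot x},\qquad
U\psi_\xi=e^{\Phi_\xi}\psi_\xi,\qquad U'\psi_\xi=e^{-\overline{\Phi_\xi}}\psi_\xi .
\end{equation}
These operators act componentwise on $\C^M$-valued functions. Since $A$ is real, $U'$ is obtained from $U$ on replacing $e$ by $-e$.

We say that an operator $T$ has \emph{majorant} $a$ if its matrix entries satisfy $\|T_{\eta\xi}\|\leqslant a_{\eta-\xi}$. In that case $\|T\|\leqslant\sum a_n$. The Fourier coefficients of $\Phi_\xi$ are bounded by $2\varphi_n$, so $U$ and $U'$ have majorant $m$. For a periodic function $g$,
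\begin{equation}\label{entry}
(U'^*gU)_{\eta\xi}=(g\,w_{\xi\eta})_{\eta-\xi},\qquad w_{\xi\eta}=e^{\Phi_\xi-\Phi_\eta},\qquad|(w_{\xi\eta})_n|\leqslant m_n,\qquad w_{\xi\xi}=1 .
\end{equation}

Put $Q^\lo=\sum_{L\leqslant\ell}\Delta_LQ$, $Q^\hi=Q-Q^\lo$ and $H^\lo=H-Q^\hi$. For near $\xi$ let
\begin{equation}\label{rlo}
R^\lo_\xi=(D\Phi_\xi^{\leqslant\ell})^2+D^2\Phi_\xi^{\leqslant\ell}-2A^{\leqslant\ell}\cdot D\Phi_\xi^{\leqslant\ell}+Q^\lo .
\end{equation}
The Fourier coefficients of $R^\lo_\xi$ are bounded by a sequence that is independent of $\xi$, is supported in $|n|\leqslant2\ell$, and has sum $\lesssim\ell^3$. Let $b(\xi)$ be the mean value of $R^\lo_\xi$ for near $\xi$, and let $b(\xi)=0$ for far $\xi$.

The coefficients of $D\Phi_\xi$ and of $A^{\leqslant\ka}$ are $\lesssim Y_n=|n||A_n||z\cdot n|^{-1}1_{0<|n|\leqslant\ka}$. H\"older's inequality gives $\|Y\|_{4/3}^2\leqslant\|Y/|n|\|_1\,\||n|Y\|_2$ for the sequence norms, and $Y_n/|n|\leqslant\varphi_n$. The same applies to $Y^>=Y1_{|n|>\ell}$. Hence
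\begin{equation}\label{Y}
\||n|Y^>\|_2\lesssim\nu\ell^{-\sigma}h,\qquad\|Y\|_{4/3}^2\lesssim\nu h,\qquad\|Y^>\|_{4/3}^2\lesssim\nu\ell^{-2\sigma}h .
\end{equation}

\begin{lemma}\label{l2.2}
There are constants $c,C_1>0$ with the following property. For large $\ka$ and every $e\in\mathcal E$, there is a set $\mathcal G(e,\ka)$ of vectors $k$, of probability at least $1/2$, on which
\begin{align}
&\rho(\xi)\geqslant c\nu&&\text{for all }\xi\in k+\Gamma,\label{g1}\\
&\textstyle\sum_{\xi\in S_s}h(\omega(\xi))^2\leqslant\ell^{\sigma/2}(s/\nu)^2&&\text{for all }s<4\ka^2,\label{g2}\\
&\|(P(\xi)+b(\xi))^{-1}\|\leqslant C_1/\rho(\xi)&&\text{for all }\xi\in k+\Gamma.\label{g3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{count}, condition \eqref{g1} fails with probability $O(c^2)$. When it holds, only the $O(\ln\ka)$ near shells with $s>c\nu/2$ can be nonempty. By \eqref{count}, \eqref{dir} and Markov's inequality, \eqref{g2} fails for one of them with probability $O(\ell^{-\sigma/2}\ln\ka)$.

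Since $\|b\|\lesssim\ell^3$, condition \eqref{g3} follows from \eqref{g1} if $d=3$. It is also automatic where $\chi\ne1$, since there $\rho\geqslant\ka^2/4$. So let $d=4$ and $\chi(\xi)=1$. Then $b=\beta(\omega)I+Q_0$ with a scalar $\beta$, and $B(\omega)=1+|\beta(\omega)|+\|Q_0\|\lesssim h(\omega)$ by \eqref{Y}. If $\rho\geqslant2B$, then $\|(P+b)^{-1}\|\leqslant2/\rho$.

Let $\lambda_1,\dots,\lambda_M$ be the eigenvalues of $Q_0$. By \eqref{count} and \eqref{dir}, outside an event of probability $O(c^2)$ all near points satisfy $|P+\beta+\lambda_j|\geqslant cB$ for all $j$. For $\rho<2B$ we then have
$$
\|(P+b)^{-1}\|\leqslant\frac{\|P+b\|^{M-1}}{|\det(P+b)|}\leqslant\frac{(3B)^{M-1}}{(cB)^M}\leqslant\frac{C_1}\rho .
$$
It remains to fix a small $c$.
\end{proof}

Call the pair $(e,k)$ \emph{admissible} if $e\in\mathcal E$ and $k\in\mathcal G(e,\ka)$. For large $\ka$ this event has probability at least $1/4$. The next two theorems are proved in Sections 3 and 4.

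\begin{theorem}\label{t2.1}
For admissible pairs,
$\|\rho^{-1/2}(U'^*H^\lo U-P-b)\rho^{-1/2}\|\lesssim\ell^{-\sigma/2}\ln^2\ka$.
\end{theorem}

\begin{theorem}\label{t2.2}
There are a constant $C_2$ and a sequence of values $\ka\to\infty$ along which, for every $\theta\in(0,1)$, the probability that $(e,k)$ is admissible and
$\|\rho^{-1/2}U'^*Q^\hi U\rho^{-1/2}\|>C_2\theta$ tends to zero.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Take $\theta$ with $C_1C_2\theta<1/2$. By Theorems \ref{t2.1} and \ref{t2.2}, there are a large $\ka$ and an admissible pair for which $\rho^{-1/2}U'^*HU\rho^{-1/2}$ differs from $\rho^{-1}(P+b)$ by less than $1/C_1$ in norm. By \eqref{g3} this operator is invertible. Since $\rho^{-1/2}$ maps $L^2$ onto $H^1$, the operator $HU$ is injective on $H^1$.

In particular $U$ is injective on $H^1$. But $U-I$ has finite rank and its range consists of smooth functions, so $U$ maps $H^1$ onto itself. Hence $H$ is injective, which is the assertion for the quasimomentum $k+i\ka e$.
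\end{proof}

\section{Proof of Theorem \ref{t2.1}}

\begin{lemma}\label{l3.1}
$\|U'^*U-I\|\lesssim\ell^{-\sigma}$.
\end{lemma}

\begin{proof}
We use \eqref{entry} with $g=1$. The entries with $|\eta-\xi|>\ell$ contribute at most $\sum_{|n|>\ell}m_n\lesssim\ell^{-\sigma}$.

Let $|\eta-\xi|\leqslant\ell$. Either $\Phi_\xi=\Phi_\eta=0$, or the values of $\chi$ and of $\omega$ at $\xi$ and $\eta$ differ by $O(\ell/\ka)$. By \eqref{dir}, the $n$-th coefficient of $\Phi_\xi-\Phi_\eta$ with $|n|\leqslant\ell$ is
$$
\lesssim\frac\ell\ka\,\varphi_n\Bigl(1+\frac{|n|}{|n\cdot e|}\Bigr)\lesssim\frac{\ell^6}\ka\,\varphi_n .
$$
For $|n|>\ell$ it is at most $4\varphi_n$. These bounds do not depend on $\xi,\eta$, and their sum is $\lesssim\ell^6/\ka+\ell^{-\sigma}\lesssim\ell^{-\sigma}$. Expanding the exponential, we obtain a majorant with sum $\lesssim\ell^{-\sigma}$ for the coefficients of $w_{\xi\eta}-1$.
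\end{proof}

For near $\xi$ and $v\in\C^M$, direct differentiation gives
$$
H^\lo U\psi_\xi v=\bigl(P(\xi)+R^1_\xi+R^\hi_\xi+R^\lo_\xi\bigr)e^{\Phi_\xi}\psi_\xi v,
$$
where $R^\lo_\xi$ is defined in \eqref{rlo}, $R^1_\xi=2\zeta\cdot(D\Phi_\xi-A^{\leqslant\ka})$, and
$$
R^\hi_\xi=-2\zeta\cdot A^{>\ka}+(D\Phi_\xi)^2+D^2\Phi_\xi-2A\cdot D\Phi_\xi+Q^\lo-R^\lo_\xi .
$$
Let $\mathcal R^1,\mathcal R^\hi,\mathcal R^\lo$ be the operators that take $\psi_\xi v$ to the three corresponding terms. Put $Z=U'^*H^\lo U-P-b$. On functions with near spectrum,
\begin{equation}\label{Z}
Z=(U'^*U-I)P+U'^*\mathcal R^1+U'^*\mathcal R^\hi+(U'^*\mathcal R^\lo-b).
\end{equation}

We have $\zeta=\ka z+(\xi-\ka\omega)$, and $z\cdot D\Phi_\xi=\chi\,z\cdot A^{\leqslant\ka}$ by \eqref{phi}. Therefore
$$
R^1_\xi=2(\xi-\ka\omega)\cdot(D\Phi_\xi-A^{\leqslant\ka})+2\ka(\chi-1)\,z\cdot A^{\leqslant\ka}.
$$
Since $\ka(1-\chi)\leqslant4G$, the coefficients of $R^1_\xi$ are $\lesssim G|n|\varphi_n1_{|n|\leqslant\ka}$. Now $\sum_{|n|\leqslant\ka}|n|\varphi_n\lesssim\ka^{1-\sigma}$ and $\ka G\leqslant\rho$, so
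\begin{equation}\label{e1}
\|\mathcal R^1E_s\|\lesssim\ka^{-\sigma}s .
\end{equation}

The terms of $R^\hi_\xi$ that contain $A^{>\ka}$ have $L^2$ norm at most
$$
C(|\zeta|+\|D\Phi_\xi\|_\infty)\|A^{>\ka}\|_2\lesssim\ka^{1-q}\leqslant\nu\ka^{-\sigma}.
$$
The remaining terms are $D^2\Phi_\xi^{>\ell}$ and products of two factors whose coefficients are dominated by $Y$ and by $Y^>$. By \eqref{Y} and the Hausdorff--Young inequality, $\|R^\hi_\xi\|_2\lesssim\nu\ell^{-\sigma}h(\omega)$. Also $|e^{\Phi_\xi}|\lesssim1$. Estimating the norm by the Hilbert--Schmidt norm and using \eqref{g2}, we get
\begin{equation}\label{e2}
\|\mathcal R^\hi E_s\|\lesssim\nu\ell^{-\sigma}\Bigl(\sum_{\xi\in S_s}h^2\Bigr)^{1/2}\lesssim\ell^{-\sigma/2}s .
\end{equation}

The entries of $U'^*\mathcal R^\lo$ are $(R^\lo_\xi w_{\xi\eta})_{\eta-\xi}$. The diagonal ones equal $b(\xi)$, because $w_{\xi\xi}=1$. The others have a majorant $a$ with $\sum\langle n\rangle^\sigma a_n\lesssim\ell^4$. If $0<|\eta-\xi|\leqslant\ka^{1/8}$, then comparison of the imaginary parts of $P(\xi)$ and $P(\eta)$ gives
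$$
\max(\rho(\xi),\rho(\eta))\geqslant\ka|(\eta-\xi)\cdot e|\gtrsim\ka^{1/2}.
$$
Moreover $\rho\gtrsim1$ everywhere, by \eqref{g1}. Treating $|\eta-\xi|\leqslant\ka^{1/8}$ and $|\eta-\xi|>\ka^{1/8}$ separately, we find
\begin{equation}\label{e3}
\|\rho^{-1/2}(U'^*\mathcal R^\lo-b)\rho^{-1/2}E_s\|\lesssim\ell^4(\ka^{-1/4}+\ka^{-\sigma/8})\lesssim\ell^{-\sigma/2}.
\end{equation}

Divide $k+\Gamma$ into the $O(\ln\ka)$ nonempty near shells and the far set. Consider the block of $\rho^{-1/2}Z\rho^{-1/2}$ that acts from a near shell $S_s$ to a shell $S_t$ with $t\geqslant s$, or to the far set. Each of the two weights is at most $s^{-1/2}$. Thus \eqref{Z}--\eqref{e3} and Lemma \ref{l3.1} bound this block by $C\ell^{-\sigma/2}$.

For the blocks acting in the opposite direction we pass to the adjoint. Since $A$ is real and divergence free, $(H^\lo)^*$ is obtained from $H^\lo$ on replacing $e$ by $-e$ and $Q$ by $Q^*$. This replacement interchanges $U$ and $U'$, and it preserves $\rho$, $\omega$, $h$, \eqref{dir}, \eqref{g1} and \eqref{g2}. The diagonal operators $P$ and $b$ do not enter these blocks. So the same bound holds.

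On the far set $U=U'=I$, and the last block is that of $-2A\cdot\zeta+Q^\lo$. We have $\|A^{\leqslant\ell}\|_\infty\lesssim\ell$, $\|A^{>\ell}\|_{L^d}\lesssim\ell^{-\sigma}$ and $\|Q^\lo\|_\infty\lesssim\ell^3$. By the Sobolev inequality, the weighted norm of this block is $\lesssim\ell/\ka+\ell^{-\sigma}+\ell^3/\ka^2$. Summing over the $O(\ln^2\ka)$ blocks proves the theorem. \qed

\section{Proof of Theorem \ref{t2.2}}

We begin with the blocks that involve the far set.

\begin{lemma}\label{l4.1}
Let $g\in L^d(K)$. For each $e$, we have $\|g\rho^{-1/2}\|\lesssim\theta$ outside a set of $k$ of probability $O(\theta^{-d}\|g\|_d^d)$.
\end{lemma}

\begin{proof}
Write $\rho^{-1/2}f=\sum_ss^{-1/2}f_s$, where $f_s=s^{1/2}\rho^{-1/2}E_sf$. In the term with index $s$, split $g$ at the height $\theta\sqrt s$. The lower parts sum pointwise to at most $C\theta(\sum_s|f_s|^2)^{1/2}$, so they define an operator of norm $\lesssim\theta$. The upper parts define an operator whose squared Hilbert--Schmidt norm has expectation
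$$
\lesssim\sum_ss^{d/2-1}\int_{|g|>\theta\sqrt s}|g|^2\lesssim\theta^{2-d}\|g\|_d^d .
$$
Apply Markov's inequality.
\end{proof}

We have $Q^\hi=D\cdot F^\hi$, where $F^\hi=\sum_{L>\ell}\Delta_LF$ tends to zero in $L^d$. Thus $\||F^\hi|\rho^{-1/2}\|\lesssim\theta$ with probability tending to one.

We can write $U=\sum_ne^{in\cdot x}u_n$ with multipliers $|u_n|\leqslant m_n$. On functions with near spectrum, $DU$ has a similar expansion whose multipliers have summed suprema $\lesssim\ka$. This is because $DU\psi_\xi=(\xi+D\Phi_\xi)U\psi_\xi$. For $f$ with near spectrum and $g$ with far spectrum, integration by parts now gives
$$
|(g,Q^\hi Uf)|\lesssim\|Dg\|\,\||F^\hi|Uf\|+\|g\|\,\||F^\hi|DUf\|\lesssim\theta\,\|\rho^{1/2}g\|\,\|\rho^{1/2}f\| .
$$
The opposite block is symmetric. If both spectra are far, the form is $\lesssim\|Dg\|\,\||F^\hi|f\|+\||F^\hi|g\|\,\|Df\|$, and the same bound follows.

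It remains to treat the block between near points. From now on $s$ and $t$ range over the $O(\ln\ka)$ dyadic values in $(c\nu/2,4\ka^2)$.

\begin{lemma}\label{l4.2}
For $s\leqslant t$ and $j\in\Gamma$, $0<|j|<6\ka$,
$$
\E_k\#\{\xi\in S_s:\xi+j\in S_t\}\lesssim\frac{s^2}{\nu^2}\Bigl(\frac t{\ka|j|}\Bigr)^{(d-2)/2},
$$
and this set is empty unless $|j\cdot e|\leqslant2t/\ka$.
\end{lemma}

\begin{proof}
For $\xi$ in the set, $P(\xi+j)-P(\xi)=2\xi\cdot j+|j|^2+2i\ka j\cdot e$ has modulus at most $4t$. Its imaginary part gives the last assertion.

If $t\geqslant\ka|j|/100$, the estimate follows from \eqref{count}. Otherwise $r\geqslant\ka/2$, and the component of $j$ orthogonal to $e$ has length at least $|j|/2$. For fixed $P(\xi)$, the real part then confines one coordinate of $\omega$ to an interval of length $y\lesssim t/(\ka|j|)$. On $S^1$ and $S^2$ such a set has measure $\lesssim y^{1/2}$ and $\lesssim y$, respectively. Apply \eqref{count}.
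\end{proof}

For $L>\ell$ put
$$
Q_L=\Delta_LQ,\qquad\beta_L=\|\Delta_LF\|_d,\qquad\theta_L=\theta\,(1+|\log_2(L/\ka)|)^{-2}.
$$
Then $\|Q_L\|_d\lesssim L\beta_L$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_L\beta_L^d\lesssim\|F\|_d^d$.

Choose convolution kernels $\Psi_L$ with $\|\Psi_L\|_1\lesssim1$, spectrum in $L/4\leqslant|n|\leqslant4L$, and $\Psi_L*Q_L=Q_L$. For each pair $s,t$, split $Q_L=Q^<_{Lst}+Q^>_{Lst}$, where $Q^>_{Lst}$ is the restriction of $Q_L$ to the set $\|Q_L(x)\|>\theta_L\sqrt{st}$. The block under consideration is $\sum_{L>\ell}(T_L^<+T_L^>)$, where
$$
T_L^{\lessgtr}=\sum_{s,t}\rho^{-1/2}E_tU'^*\,(\Psi_L*Q^{\lessgtr}_{Lst})\,UE_s\rho^{-1/2}.
$$

\emph{The lower parts.} With $f_s$ and $g_t$ defined as in Lemma \ref{l4.1},
$$
|(g,T_L^<f)|\leqslant\iint|\Psi_L(y)|\sum_{s,t}\frac{\|Q^<_{Lst}(x-y)\|}{\sqrt{st}}\,|Uf_s(x)|\,|U'g_t(x)|\,dx\,dy .
$$
For fixed $x,y$, only the pairs with $\theta_L\sqrt{st}\geqslant\|Q_L(x-y)\|$ contribute. Apply the Cauchy--Schwarz inequality on each line $st={\rm const}$ and sum the resulting geometric series. The inner sum is then $\lesssim\theta_L(\sum_s|Uf_s(x)|^2)^{1/2}(\sum_t|U'g_t(x)|^2)^{1/2}$. Since $U$ and $U'$ are bounded,
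\begin{equation}\label{lower}
\sum_L\|T_L^<\|\lesssim\sum_L\theta_L\lesssim\theta .
\end{equation}

\emph{The upper parts.} Each value of $st$ is taken $O(\ln\ka)$ times. Summing under the integral sign, we obtain
\begin{equation}\label{layer}
\sum_{s,t}(st)^{(d-2)/2}\|Q^>_{Lst}\|_2^2\lesssim\theta_L^{2-d}\|Q_L\|_d^d\ln\ka\lesssim\theta_L^{-2}L^d\beta_L^d\ln\ka .
\end{equation}
Write $g=\Psi_L*Q^>_{Lst}$. This function does not depend on $(e,k)$, its spectrum lies in $L/4\leqslant|n|\leqslant4L$, and $\|g\|_2\lesssim\|Q^>_{Lst}\|_2$. For $\xi\in S_s$ and $\eta=\xi+j\in S_t$, the entry of $T_L^>$ has norm at most $(st)^{-1/2}\|(gw_{\xi\eta})_j\|$. Let $T_L'$ consist of the entries with $|j|\leqslant L/8$, and let $T_L''$ consist of the others.

In $T_L'$ only the coefficients of $w_{\xi\eta}$ with $|n|\geqslant L/8$ occur. Put $a=d/2+\sigma$. Young's inequality gives
$$
\|u^i\|_{H^a}\lesssim i^{a+1}\|u\|_{H^a}\Bigl(\sum_n|u_n|\Bigr)^{i-1},\qquad i=1,2,\dots
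$$
Expanding the exponential, we find $\|w_{\xi\eta}\|_{H^a}\lesssim h(\omega(\xi))+h(\omega(\eta))$. Hence
$$
\|(gw_{\xi\eta})_j\|\lesssim L^{-a}\|g\|_2\bigl(h(\omega(\xi))+h(\omega(\eta))\bigr).
$$
Use \eqref{g2}, the inequality $st\,\nu^{-4}\lesssim(st)^{(d-2)/2}$, and \eqref{layer}. For admissible pairs they give
$$
\|T_L'\|_{HS}^2\lesssim\ell^\sigma L^{-d-2\sigma}\sum_{s,t}st\,\nu^{-4}\|Q^>_{Lst}\|_2^2\lesssim\theta_L^{-2}L^{-\sigma}\ln\ka .
$$
Since $\ell$ is a positive power of $\ka$, it follows that
\begin{equation}\label{T1}
\sum_{L>\ell}\|T_L'\|\to0\quad\text{as }\ka\to\infty .
\end{equation}

Now consider $T_L''$. It vanishes for $L>64\ka$, because $|j|<6\ka$. By symmetry it is enough to consider $s\leqslant t$. By \eqref{entry} and the Cauchy--Schwarz inequality,
$$
\|(gw_{\xi\eta})_j\|^2\lesssim\sum_N\|g_N\|^2m_{j-N}.
$$
The right side depends on $k$ in no way, so we may average the number of pairs over $k$ by Lemma \ref{l4.2}. The remaining sum over $j$ is controlled by $\|m\|_*$:
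$$
\sum_{|j\cdot e|\leqslant2t/\ka}m_{j-N}\lesssim\int_{|y|\leqslant1+2t/\ka}\langle y-N\cdot e\rangle^{-1-\sigma}dy,\qquad e\in\mathcal E .
$$
This step removes the dependence of $m$ on $e$. Since $N\cdot e$ has density $\lesssim1/L$, the mean of the integral over the whole sphere is $\lesssim(1+t/\ka)/L$. Consequently
$$
\E\bigl(1_{\mathcal E}\|T_L''\|_{HS}^2\bigr)\lesssim\sum_{s\leqslant t}\frac s{\nu^2t}\Bigl(\frac t{\ka L}\Bigr)^{(d-2)/2}\,\frac{1+t/\ka}L\,\|Q^>_{Lst}\|_2^2 .
$$

For $t>\ka$ the coefficient of $\|Q^>_{Lst}\|_2^2$ is $\lesssim(\ka L)^{-d/2}(st)^{(d-2)/2}$, because $s^{2-d/2}\lesssim\nu^2$. To these terms we apply \eqref{layer}. For $t\leqslant\ka$ the coefficient is $\lesssim s/(\ka L^2)$ in both dimensions. There we use
$$
\|Q^>_{Lst}\|_2^2\lesssim(L\beta_L)^{5/2}\theta_L^{-1/2}(st)^{-1/4},\qquad\sum_{s\leqslant t\leqslant\ka}s\,(st)^{-1/4}\lesssim\ka^{1/2}.
$$
The result is
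\begin{equation}\label{T2}
\E\bigl(1_{\mathcal E}\|T_L''\|_{HS}^2\bigr)\lesssim\theta_L^{-2}(L/\ka)^{d/2}\beta_L^d\ln\ka+\theta_L^{-1/2}(L/\ka)^{1/2}\beta_L^{5/2}.
\end{equation}

The logarithm is removed by the choice of $\ka$. Let $\delta(\ka)=\sum_{L\leqslant64\ka}(L/\ka)^{1/2}\beta_L^d$. The sum of $\delta(\ka)$ over dyadic $\ka$ is finite, while the sum of $1/\ln\ka$ is not. Hence $\delta(\ka)\ln\ka\to0$ along a sequence that does not depend on $\theta$. Taking square roots in \eqref{T2} and summing over $L$, we get, along this sequence,
$$
\E\Bigl(1_{\mathcal E}\sum_{L>\ell}\|T_L''\|\Bigr)\lesssim\theta^{-1}\Bigl((\delta(\ka)\ln\ka)^{1/2}+\sup_{L>\ell}\beta_L^{5/4}\Bigr)\to0 .
$$
Markov's inequality, \eqref{lower}, \eqref{T1} and the estimates for the far set complete the proof. \qed

\section{Proof of Theorem \ref{t1.2}}

In this section $d\geqslant3$, $e=\gamma/|\gamma|$ and $k\cdot\gamma=\pi$, and constants may depend on $\gamma$ and $p$. Let $E$ be the projection onto the frequencies with $G\leqslant\ka/2$. For dyadic $s$, let $E_s$ now denote the part of $E$ with $s\leqslant G<2s$. Only $s\gtrsim1$ occurs.

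Suppose that the Fourier transform of a function $f$ on $\R^d$ is supported in $G\lesssim s$, where $1\lesssim s\lesssim\ka$. The Stein--Tomas theorem in $e^\perp$ and Bernstein's inequality along $e$ give (see \cite[Section 3]{H})
\begin{equation}\label{ST}
\|f\|_{2d/(d-2)}\lesssim s^{1/2+1/d}\ka^{1/2-1/d}\|f\|_2 .
\end{equation}
The same bound holds on $K$ for $f=E_sf$. To see this, multiply $f$ by a fixed Schwartz function that has spectrum in the unit ball and is bounded away from zero on a period cell.

Summing over $s$, we get $\|G^{-1/2}Ef\|_{2d/(d-2)}\lesssim\ka^{1/2}\|f\|_2$. Thus
\begin{equation}\label{easy}
\|VG^{-1/2}E\|+\|EG^{-1/2}V\|\lesssim\ka^{1/2}\|V\|_d,\qquad\|G_+^{-1/2}VG_+^{-1/2}\|\lesssim\|V\|_d ,
\end{equation}
where the last bound follows from $H^{1/2}\subset L^{2d/(d-1)}$.

Outside the range of $E$ we have $G_+\leqslant5G$. Hence $X^{-1}-G^{-1/2}E\Pi^-$ and $X'-G^{-1/2}E\Pi^+$ are bounded multipliers times $G_+^{-1/2}$. By \eqref{easy} and the inequality $G_+\geqslant\ka$, it remains to estimate
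$$
G^{-1/2}E\,\Pi^+V\Pi^-EG^{-1/2}.
$$

We use the cancellation exploited in \cite[Section 5]{D08}. The Fourier coefficients of $V$ commute with all $\Pi_\omega^\pm$. Therefore, with $\omega=\omega(\xi)$ and $\omega'=\omega(\eta)$,
\begin{gather*}
\Pi^+_{\omega'}V_{\eta-\xi}\Pi^-_\omega=\frac i2\,\Pi^+_{\omega'}(\alpha\cdot e)\bigl(\alpha\cdot(\omega-\omega')\bigr)V_{\eta-\xi},\\
\ka(\omega-\omega')=(\xi-\eta)-(\xi-\ka\omega)+(\eta-\ka\omega').
\end{gather*}
The last two summands are multipliers of size $G\leqslant(\ka G)^{1/2}$ on the range of $E$. By \eqref{easy} they contribute $O(\|V\|_d)$. The first summand leads to the operators $\ka^{-1}G^{-1/2}E(D_jV)EG^{-1/2}$, in which only the pieces $\Delta_LV$ with $L\lesssim\ka$ occur.

Put $a=(d-2)/(2p)<1$. Interpolating \eqref{ST} with the trivial $L^2$ bound and using H\"older's inequality, we get
$$
\|E_t\,g\,E_s\|\lesssim(st)^{(d+2)/(4p)}\ka^a\|g\|_p .
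$$
Since $(d+2)/(4p)<1/2$, the sum over $s,t\gtrsim1$ with the weights $(st)^{-1/2}$ converges. Hence
$$
\ka^{-1}\|G^{-1/2}E(D_jV)EG^{-1/2}\|\lesssim\ka^{a-1}\sum_{L\lesssim\ka}L\|\Delta_LV\|_p\lesssim\sum_{L\lesssim\ka}(L/\ka)^{1-a}\|V\|_{(p)}\lesssim\|V\|_{(p)} .
$$
This proves Theorem \ref{t1.2}. \qed

\end{document}
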